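\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amssymb,amsmath}
\title{A direct proof of the classification of\\ simple linearly compact $N=6$ 3-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\ft{\mathfrak{t}}
\def\fs{\mathfrak{s}}
\def\fh{\mathfrak{h}}
\def\fn{\mathfrak{n}}
\def\fm{\mathfrak{m}}
\def\gr{\mathrm{gr}}
\def\Hom{\mathrm{Hom}}
\def\la{\langle}
\def\ra{\rangle}
\def\proof{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Cantarini and Kac derived the list of simple linearly compact $N=6$ 3-algebras over $\C$ from the classification of simple linearly compact Lie superalgebras, of their short gradings and of their automorphisms. We give a direct proof of their theorem, which needs none of these classifications, nor Cartan's classification of infinite-dimensional Lie algebras. It is based on the fact that the Lie algebra of inner derivations of an infinite-dimensional simple $N=6$ 3-algebra has a unique maximal open subalgebra, whose isotropy action contains operators of rank one.
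\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

An $N=6$ 3-algebra is a vector space $T$ with a trilinear bracket such that
\begin{eqnarray}
[a,b,c]&=&-[c,b,a],\label{skew}\\
{}[a,b,[u,v,w]]&=&[[a,b,u],v,w]-[u,[b,a,v],w]+[u,v,[a,b,w]].\label{fund}
\end{eqnarray}
These axioms come from supersymmetric Chern--Simons theories \cite{BL}. One calls $T$ linearly compact if it is a topological product of finite-dimensional discrete spaces and the bracket is continuous. Cantarini and Kac \cite{CK1} proved that the simple linearly compact $N=6$ 3-algebras over $\C$ form three finite-dimensional series and four infinite-dimensional families (Theorem \ref{main} below).

Their proof attaches to $T$, following Palmkvist \cite{P}, a simple graded Lie superalgebra with a graded conjugation. It then uses the classification of simple linearly compact Lie superalgebras \cite{K1}, \cite{K3}, the list of their gradings of depth one, the description of their automorphism groups, and the classification of simple 3-Lie algebras \cite{CK3}. The sequel \cite{CK2} follows the same method. We know of no other proof of the infinite-dimensional part of the theorem.

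In the present paper we work only with the Lie algebra $L$ spanned by the operators $[a,b,\cdot]$. If $\dim T=\infty$, the argument has three steps.
\begin{enumerate}
\item The algebra $L$ has a largest proper open subalgebra $L_0$. This realizes $T$ on a canonical formal disc.
\item By (\ref{skew}), certain elements of $L_0$ act with rank one, both on a minimal submodule of $L/L_0$ and on a subquotient of $T$. Hence $L_0$ acts on these spaces through $sl$ or $sp$, up to scalars.
\item Only three situations remain: the disc is 1-dimensional, or $T$ consists of exact 1-forms on a 3-dimensional disc, or $T$ consists of functions. In each of them we compute the bracket.
\end{enumerate}
Besides basic facts on linearly compact spaces and on finite-dimensional semisimple Lie algebras, we quote only Darboux's theorem and the two standard facts (R) and (J), stated at the beginning of Section \ref{secinf}.

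Several of our tools are borrowed. The pair of modules in Section \ref{secL} is an anti-Jordan pair in the sense of Faulkner and Ferrar \cite{FF}, and $L$ is the even part of Palmkvist's superalgebra. Ling \cite{L} used the analogous Lie algebra for $n$-Lie algebras. The closest predecessor of Section \ref{secfin} is the weight analysis of Schnabl and Tachikawa \cite{ST}, who treat unitary representations of compact groups. The invariant form on $L$ used there is Faulkner's (see \cite{MFMR}), and the bracket of a highest with a lowest weight vector is a device from \cite{K1}. Lemma \ref{rankone} is classical, cf.\ \cite{GQS}. The exponentiation argument in Lemma \ref{L0} is adapted from Kac's proof that locally finite elements form a subalgebra \cite{K2}. Our filtration is modelled on Weisfeiler's \cite{W}, and Lemma \ref{char} is a version for modules of the Spencer--Tanaka finiteness criterion (see \cite{DR}).

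Section \ref{secex} contains the examples and the statement of the theorem, Section \ref{secL} introduces $L$, and Section \ref{secfin} treats the finite-dimensional case. Steps 1 and 2 are carried out in Section \ref{secfil}, and step 3 in Section \ref{secinf}. The base field is $\C$.

\section{Examples of $\mathbf{N=6}$ 3-algebras}\label{secex}

\begin{definition}
Let $D(a,b)$ denote the operator $c\mapsto[a,b,c]$. As in \cite{CK1}, a linearly compact $N=6$ 3-algebra $T\neq0$ is called simple if $0$ and $T$ are its only closed subspaces invariant under all $D(a,b)$.
\end{definition}

\begin{remark}\label{twist}\em
Multiplying the bracket by a non-zero constant does not change the isomorphism class, and we shall do so freely. Most of the examples have the form $[a,b,c]=\la a,Jb,c\ra$, where $J$ is invertible, and $\la\cdot,\cdot,\cdot\ra$ is skew-symmetric in the outer arguments and satisfies, for a sign $\delta$,
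\begin{equation}\label{pair}
\la a,b,\la u,v,w\ra\ra=\la\la a,b,u\ra,v,w\ra+\delta\la u,\la b,a,v\ra,w\ra+\la u,v,\la a,b,w\ra\ra .
\end{equation}
Then (\ref{fund}) holds provided that $\la Jb,a,Jv\ra=-\delta J\la b,Ja,v\ra$.
\end{remark}

\begin{example}\label{exA}\em
On $m\times n$ matrices let $[a,b,c]=ab^*c-cb^*a$. Here $b^*=b^t$, or else $m,n$ are even and $b^*=J_nb^tJ_m^{-1}$, where $J_m,J_n$ are the standard symplectic matrices. In both cases $(ab^*c)^*=c^*ba^*$, which gives (\ref{fund}). These 3-algebras are denoted by $A^3(m,n;t)$ and $A^3(m,n;st)$. Taking $a,b$ of rank one, we see that the span of the $D(a,b)$ contains $sl_m\oplus sl_n$, so they are simple.
\end{example}

\begin{example}\label{exP}\em
Consider formal power series in $p_1,\dots,p_k,q_1,\dots,q_k$ if $m=2k$, and in one more variable $t$ if $m=2k+1$. Let $\cE=\sum(p_i\partial_{p_i}+q_i\partial_{q_i})$ and
$$P(a,c)=\sum(a_{p_i}c_{q_i}-a_{q_i}c_{p_i})+a_t\,\cE c-c_t\,\cE a,\qquad R=2\partial_t,$$
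where $\partial_t=0$ if $m$ is even. Then $\{a,c\}=P(a,c)+aRc-cRa$ is the Poisson or the contact bracket. Put $Y_f=P(f,\cdot)+fR$ and
\begin{eqnarray}
\la a,b,c\ra&=&bP(a,c)+aP(b,c)+cP(a,b)+b(aRc-cRa)\label{Pbr}\\
&=&\{ab,c\}+\{a,bc\}-b\{a,c\}.\nonumber
\end{eqnarray}
For any $f,u$, this bracket is invariant when $\{f,\cdot\}+u$ acts on the outer arguments and on the value, and $Y_f-u$ acts on the middle argument. For $f$ this follows from the second expression, since $\{f,ab\}=\{f,a\}b+aY_fb$. For $u$, the derivatives of $u$ cancel in the first expression. Since $\la a,b,\cdot\ra=\{ab,\cdot\}+Y_a(b)$ and $\la b,a,\cdot\ra=Y_{ab}-Y_a(b)$, identity (\ref{pair}) holds with $\delta=1$.

Let $\varphi$ be a linear involutive change of variables which reverses the sign of $\sum(p_idq_i-q_idp_i)$ if $m$ is even, and of $dt+\sum(p_idq_i-q_idp_i)$ if $m$ is odd. It reverses the signs of $P$ and $R$, so Remark \ref{twist} applies to $J=\varphi$. The result is $P^3(m;\varphi)$.
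\end{example}

\begin{example}\label{exC}\em
For $m=2n$, the linear functions are closed under (\ref{Pbr}). They form a symplectic space with the bracket
$$\la a,b,c\ra=\omega(a,b)c+\omega(b,c)a+\omega(a,c)b.$$
Remark \ref{twist} applies to any symplectic $J$ with $J^2=-1$. All such $J$ are conjugate, their eigenspaces being Lagrangian. The result is $C^3(2n)$; the formula of \cite{CK1} is obtained for row vectors with $J(X\ Y)=(Y\ {-X})$ and $\omega(a,b)=a(Jb)^t$. It is simple, since the operators $\la a,a,\cdot\ra$ span $sp_{2n}$.
\end{example}

\begin{example}\label{exS}\em
Let $\mathrm{Jac}$ denote the Jacobian determinant, and let $\omega$ be a symplectic form on $\C^2$. Consider three totally skew-symmetric brackets $\la a,b,c\ra$:
$$\begin{array}{lll}
S^3:&a\,\mathrm{Jac}(b,c)+b\,\mathrm{Jac}(c,a)+c\,\mathrm{Jac}(a,b)&\mbox{on }\C[[x_1,x_2]],\\
W^3:&\mathrm{Jac}(a,b,c)&\mbox{on }\C[[x_1,x_2,x_3]]/\C,\\
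SW^3:&\omega(a,b)c'+\omega(b,c)a'+\omega(c,a)b'&\mbox{on }\C[[x]]\otimes\C^2 .
\end{array}$$
In each case $\la a,b,\cdot\ra$ is a derivation, that is, (\ref{pair}) holds with $\delta=-1$. Indeed, the first bracket is a natural operation on densities of weight $-1/2$, and $\la a,b,\cdot\ra$ has the form $X-\frac12\mathrm{div}X$. In the second case $\la a,b,\cdot\ra$ is a divergence-free vector field. In the third it has the form $f\,d/dx+M$, where $M$ is a matrix with trace $-f'$. Such operators are derivations because of the identity
\begin{equation}\label{plucker}
\omega(a,b)c+\omega(b,c)a+\omega(c,a)b=0 .
\end{equation}

Thus Remark \ref{twist} applies to any involutive automorphism $J$. A linear change of variables $J=\varphi$ with $\varphi^2=1$ and $\det\varphi=1$ gives $S^3(\varphi)$ and $W^3(\varphi)$. In the third case let $(Jb)(x)=g\,b(\epsilon x)$, where $\epsilon=\pm1$, $g\in SL_2$ and $g^2=\epsilon$. Then $J$ or $\sqrt{-1}\,J$ is an involutive automorphism, and we get $SW^3(g)$. The formulas of \cite{CK1} correspond to $\omega(e_1,e_2)=-1$ and to the matrix $g^t$.

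The 3-algebras of this example and of Example \ref{exP} are simple, for a common reason. Each $D(a,b)$ is a vector field $X$ plus an operator of order zero, and the vectors $X(0)$ span the tangent space. Hence a non-zero invariant subspace $I$ contains an element $a$ with non-zero constant term (linear term, for $W^3$). For suitable $b$ we then have $X(0)\neq0$, so that $D(a,b)$ is surjective. By (\ref{skew}) its image lies in $I$.
\end{example}

\begin{theorem}[Cantarini--Kac]\label{main}
Up to isomorphism, the simple linearly compact $N=6$ 3-algebras over $\C$ are precisely:

(a) $A^3(m,n;t)$, $A^3(2m,2n;st)$ and $C^3(2n)$, where $m,n\geq1$;

(b) $P^3(m;\varphi)$, where $m\geq1$, $SW^3(g)$, $S^3(\varphi)$ and $W^3(\varphi)$.
\end{theorem}

\proof We have checked that these are simple $N=6$ 3-algebras. A 1-dimensional one has zero bracket and is $A^3(1,1;t)$. The other finite-dimensional ones are found in Proposition \ref{fin}, and the infinite-dimensional ones in Propositions \ref{line}, \ref{three} and \ref{functions}.\qed

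\begin{remark}\em
We use the names of the arXiv version of \cite{CK1}; in \cite{CK2} the names $S^3$ and $W^3$ are interchanged. As in \cite{CK2}, the Jacobian 3-algebra is taken modulo constants, which is necessary for simplicity. If the zero bracket is excluded by convention, one omits $A^3(1,1;t)$.
\end{remark}

\section{The Lie algebra of inner derivations}\label{secL}

From now on $T$ is a simple linearly compact $N=6$ 3-algebra with $\dim T>1$, and $L\subset\mathrm{End}\,T$ is the linear span of the $D(a,b)$. By (\ref{fund}), $L$ is a Lie algebra. Since $[b,a,b]=0$, the same identity shows that $[\cdot,b,\cdot]$ is a Lie bracket for every $b$.

\begin{lemma}
The formula $\sigma D(a,b)=-D(b,a)$ defines an involutive automorphism of $L$.
\end{lemma}

\proof The subspace $\{v\mid[T,v,T]=0\}$ is closed, proper, and invariant by (\ref{fund}), hence zero. If $\sum D(a_i,b_i)=0$, then (\ref{fund}) shows that $\sum D(b_i,a_i)$ maps $T$ into this subspace. So $\sigma$ is well defined. It respects the relation $[D(a,b),D(c,d)]=D([a,b,c],d)-D(c,[b,a,d])$.\qed

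Let $V$ be $T$ with its natural $L$-action, and let $W$ be $T$ with $y\in L$ acting as $\sigma y$. Neither module has a non-trivial closed submodule, and $\sigma$ interchanges their roles. For $a,c\in V$, $b,d\in W$ and $y\in L$ the axioms say that
\begin{eqnarray}
&[y,D(a,b)]=D(ya,b)+D(a,yb),&\label{eqv}\\
&D(a,b)c=-D(c,b)a,\qquad D(a,b)d=-D(a,d)b.&\label{sk}
\end{eqnarray}
For subspaces $A\subset V$, $B\subset W$ we write $D(A,B)$ for the span of the corresponding operators, and we use the same convention for other bilinear maps.

\begin{lemma}\label{rankone}
Let $2\leq\dim U<\infty$. If an irreducible Lie algebra $\fh\subset gl(U)$ contains an operator of rank one, then $[\fh,\fh]$ is $sl(U)$ or $sp(U)$.
\end{lemma}

\proof The algebra $\fs=[\fh,\fh]$ is semisimple, and $\fh\subset\fs+\C$. The rank one elements of $\fh$, up to scalars, form a projective variety, on which a Borel subgroup has a fixed point $u\otimes\xi$. Here $u\in U$ and $\xi\in U^*$ are highest weight vectors, of non-zero weights $\lambda$ and $\lambda^*$. Thus $\lambda+\lambda^*$ is the highest root of a simple ideal of $\fs$. The other ideals act trivially on $U$, so $\fs$ is simple. The highest root is a sum of two non-zero dominant integral weights only for $sl$ and $sp$, and then these are the highest weights of the standard module and of its dual.\qed

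\section{The finite-dimensional case}\label{secfin}

\begin{proposition}\label{fin}
If $\dim T<\infty$, then $T$ is one of the 3-algebras in Theorem \ref{main}(a).
\end{proposition}

\proof Since $V$ is irreducible, $L$ is the sum of a semisimple algebra $\fs\neq0$ and a centre acting by scalars. Let $v_\pm\in V$ and $w_\pm\in W$ be highest and lowest weight vectors. The highest weights of $V$ and $W$ differ by a diagram automorphism. Hence the weight of $v_+\otimes w_-$ has height zero, the height being the sum of the coefficients of the simple roots. This vector generates $V\otimes W$, so $D(v_+,w_-)\neq0$. No root has height zero, so its weight is $0$. The centre acts on $V\otimes W$ by a scalar and trivially on the quotient $L$. Therefore $W\cong V^*$ as $L$-modules.

Let $(\cdot,\cdot)$ be the invariant pairing, so that $([a,b,c],d)=(c,[b,a,d])$. By Schur's lemma $(b,a)=\epsilon(a,b)$, where $\epsilon=\pm1$. The form $([a,b,c],d)$ is skew-symmetric in $a,c$ and in $b,d$. Hence $B(y,D(c,d))=(yc,d)$ defines a non-degenerate symmetric invariant form on $L$, and
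\begin{equation}\label{eps}
B(\sigma y,\sigma z)=\epsilon B(y,z).
\end{equation}
In particular $\epsilon=1$ if $\sigma$ preserves a simple ideal. For $B$-dual bases $y_i,y^i$ of $L$ we have $D(a,b)=\sum(y_ia,b)y^i$. So (\ref{skew}) says that $\Omega=\sum y_i\otimes y^i$ vanishes on $S^2V$.

{\it Suppose that $\fs$ is not simple.} Split $L$ into a simple ideal and its orthogonal complement. Accordingly $V=V_1\otimes V_2$ with $\dim V_i\geq2$, and $\Omega=\Omega_1+\Omega_2$. This sum vanishes on $S^2V_1\otimes S^2V_2$ and on $\Lambda^2V_1\otimes\Lambda^2V_2$. Hence $\Omega_1,\Omega_2$ are opposite scalars on the symmetric squares, and also on the exterior squares. Thus $\Omega$ is proportional to $\tau_1-\tau_2$, where $\tau_i$ is the flip of $V_i\otimes V_i$. Identify $T$ with a space of matrices and define $b^*$ by $(a,b)=\mathrm{tr}\,ab^*$. After rescaling,
$$[a,b,c]=ab^*c-cb^*a.$$
So $\fs=sl(V_1)\oplus sl(V_2)$, and $B$ is the trace form on one ideal and minus the trace form on the other.

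If $\sigma$ interchanged the ideals, (\ref{eps}) would give $\epsilon=-1$. But the pairing would be a multiple of $\beta(u_1,v_2)\beta(v_1,u_2)$ on $(u_1\otimes u_2,v_1\otimes v_2)$, for a pairing $\beta$ of $V_1$ with $V_2$, and this is symmetric. So $\sigma$ preserves both ideals and $\epsilon=1$. The pairing is then a tensor product of forms on $V_1$ and $V_2$. By Schur's lemma each is symmetric or skew-symmetric, and they have the same type since $\epsilon=1$. We get $A^3(m,n;t)$ or $A^3(m,n;st)$.

{\it Suppose that $\fs$ is simple.} Then $\epsilon=1$. Let $\lambda_\pm$ be the weights of $v_\pm$, and let $(v_\pm,w_\mp)=1$. The element $h=D(v_+,w_-)$ of the Cartan subalgebra of $L$ is $B$-dual to $\lambda_+$, and $\lambda_+(h)=0$ by (\ref{skew}). On the other hand $(\lambda_+-\lambda_-)(h)\neq0$, being a non-zero multiple of the squared length of $\lambda_+-\lambda_-$ for the Killing form. Therefore
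$$([v_+,w_+,v_-],w_-)=-([v_+,w_-,v_-],w_+)=-\lambda_-(h)\neq0.$$
Thus $D(v_+,w_+)$ is a non-zero operator of weight $\lambda_+-\lambda_-$, so it has rank one. By Lemma \ref{rankone}, $\fs$ is $sl(V)$ or $sp(V)$.

Schur's lemma now determines, up to constants, the $\fs$-component and the scalar component of $D(a,b)$, and (\ref{skew}) fixes the ratio of the constants. For $sl(V)$ we obtain $(a,b)c-(c,b)a$, that is, $A^3(1,n;t)$. For $sp(V)$, with symplectic form $\omega$, we obtain $\la a,Jb,c\ra$ as in Example \ref{exC}, where $J$ is defined by $(a,b)=\omega(a,Jb)$. On $\fs$ we have $\sigma y=J^{-1}yJ$, so $J^2$ is a scalar. Rescale $\omega$ so that $J^2=-1$. Since $(\cdot,\cdot)$ is symmetric, $J$ is then symplectic, and $T\cong C^3(2n)$.\qed

\section{The canonical subalgebra and the filtration}\label{secfil}

In the rest of the paper $\dim T=\infty$. Recall that open subspaces of $T$ are closed and of finite codimension. Recall also that, modulo an open subspace, the bracket factors through a finite-dimensional quotient of each argument. The continuous duals $V^*$ and $W^*$ are irreducible $L$-modules.

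Call a subspace of $L$ {\it open} if it contains $D(U,W)+D(V,U)$ for some open $U\subset T$. Such a subspace has finite codimension. The stabilizer of a proper open subspace of $V$ is a proper open subalgebra of $L$.

\begin{lemma}\label{L0}
There is a proper open subalgebra $L_0\subset L$ which contains all the others.
\end{lemma}

\proof Let $K$ be a proper open subalgebra. By (\ref{eqv}), $\{a\in V\mid D(a,W)\subset K\}$ is a proper open $K$-submodule. Its annihilator $M\subset V^*$ is a non-zero finite-dimensional $K$-submodule. So are $M+LM$, $M+LM+L^2M,\dots$, because $\dim L/K<\infty$, and these subspaces exhaust $V^*$. Thus $K$ acts locally finitely on $V^*$, and likewise on $W^*$.

Consequently, for $y\in K$ the operators $e^{sy}$ are defined on $V^*$ and $W^*$, and by duality on $V$ and $W$. They preserve the bracket, and so induce automorphisms $D(a,b)\mapsto D(e^{sy}a,e^{sy}b)$ of $L$, which permute the proper open subalgebras. Let $L_0$ be the sum of all proper open subalgebras. It is preserved by these automorphisms. Differentiating at $s=0$ in the finite-dimensional space $L/L_0$, we get $[y,L_0]\subset L_0$. Hence $L_0$ is an open subalgebra.

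Write $L_0=K\oplus\C y_1\oplus\dots\oplus\C y_k$, with each $y_i$ in some proper open subalgebra. By the PBW theorem $U(L_0)=\C[y_1]\cdots\C[y_k]\,U(K)$, so $L_0$ acts locally finitely on $V^*$. As $V^*$ is irreducible and infinite-dimensional, $L_0\neq L$.\qed

It follows that $L_0$ is a maximal subalgebra, that $\sigma L_0=L_0$, and that $L_0$ is the full stabilizer of any proper open $L_0$-submodule of $V$. From now on ``submodule'' means $L_0$-submodule. Put
$$\ft=L/L_0,\qquad n=\dim\ft,\qquad\rho(a,b)=D(a,b)+L_0,\qquad V^0=\{a\in V\mid\rho(a,W)=0\}.$$
The map $\rho:V\otimes W\to\ft$ is surjective and $L_0$-equivariant, and $V^0$ is a proper open submodule.

Choose a minimal non-zero submodule $C\subset\ft$, and let $L_{-1}\subset L$ be its preimage. By maximality of $L_0$, it generates $L$. For $j\geq1$ and $k\geq0$ put
$$L_{-j-1}=L_{-j}+[L_{-1},L_{-j}],\qquad V^{-k-1}=V^{-k}+L_{-1}V^{-k},\qquad V^{k+1}=\{a\in V^k\mid L_{-1}a\subset V^k\}.$$
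The $V^k$ are open submodules, and $L_{-j}V^k\subset V^{k-j}$ for all $k\in\mathbb Z$. By (\ref{eqv}) and induction,
\begin{equation}\label{Dfil}
D(V^{-k},W)\subset L_{-k}\qquad(k\geq0).
\end{equation}
By simplicity, $\bigcap V^k=0$ and $V^{-k}=V$ for large $k$. Hence the $V^k$ form a basis of neighbourhoods of $0$. Again by simplicity, $\gr^k=V^k/V^{k+1}$ is non-zero for $k\geq-1$. We write $W^k$ for $V^k$ viewed as a subspace of $W$; in particular $W^0=\{b\mid\rho(V,b)=0\}$.

The nilpotent Lie algebra $\fn=\bigoplus_{j\geq1}L_{-j}/L_{-j+1}$ is finite-dimensional and generated by $C$. It acts on $\bigoplus\gr^k$, compatibly with $L_0$, and by construction
\begin{equation}\label{trans}
\gr^k\to\Hom(C,\gr^{k-1})\mbox{ is injective for }k\geq0,\qquad C\,\gr^k=\gr^{k-1}\mbox{ for }k\leq0.
\end{equation}
Put $G=\gr^{-1}$. For $a\in V^0$ the element $D(a,b)$ lies in $L_0$. If $\bar a\in\gr^0$ is the class of $a$, then by (\ref{sk}) and (\ref{eqv}) this element acts
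\begin{equation}\label{key}
\mbox{on $G$ by }c\mapsto-\rho(c,b)\,\bar a,\qquad\mbox{on $C$ by }v\mapsto-\rho(v\bar a,b).
\end{equation}

\begin{lemma}\label{G}
Every submodule $U\subset V/V^0$ with $\rho(U,W)\supset C$ contains $G$. In particular, $G$ is irreducible and $\rho(G,W)=C$.
\end{lemma}

\proof Let $\tilde U\subset V$ be the preimage of $U$. Then $L_{-1}\subset L_0+D(\tilde U,W)$, and by (\ref{sk}) we have $D(\tilde U,W)V^0=D(V^0,W)\tilde U\subset\tilde U$. So $V^{-1}\subset\tilde U$. If $U$ is a non-zero submodule of $G$, then $\rho(U,W)$ is a non-zero submodule of $C$ by (\ref{Dfil}), so it equals $C$.\qed

\begin{lemma}\label{char}
Let $\fn$ be a finite-dimensional positively graded Lie algebra, and let $N$ be a finitely generated graded $\fn$-module of infinite dimension. Then $N$ has a 1-dimensional quotient, not necessarily graded, on which $\fn$ acts non-trivially.
\end{lemma}

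\proof We use induction on $\dim\fn$; the hypotheses force $\fn\neq0$. Let $z\neq0$ be homogeneous of top degree, hence central. If $N/zN$ is infinite-dimensional, apply the induction hypothesis to this $\fn/\C z$-module. Otherwise $N$ is a finitely generated $\C[z]$-module, by the graded Nakayama lemma, and it has positive rank. Then $N/(z-1)N$ is a non-zero finite-dimensional $\fn$-module. By Lie's theorem it has a 1-dimensional quotient, on which $z$ acts as $1$.\qed

\begin{lemma}\label{ek}
(a) If $U$ is $C$ or $G$ and $\dim U\geq2$, then $[L_0,L_0]$ acts on $U$ as $sl(U)$ or $sp(U)$.

(b) For every non-zero $\gamma\in C^*$ there are elements $e_k\in\gr^k$, non-zero for $k\geq-1$, such that
$$ve_k=\gamma(v)e_{k-1}\qquad(v\in C,\ k\in\mathbb Z).$$
\end{lemma}

\proof By (\ref{trans}), the graded dual $N=\bigoplus(\gr^k)^*$ is a finitely generated $\fn$-module. Lemma \ref{char} gives a non-zero vector $(e_k)\in N^*=\prod\gr^k$ on which $C$ acts by some $\gamma\neq0$. If $e_{k-1}\neq0$, then $e_k\neq0$, and the converse holds for $k\geq0$ by (\ref{trans}). This proves (b) for one $\gamma$.

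Take $\bar a=e_0$ in (\ref{key}). We obtain the operators
$$c\mapsto-\gamma(\rho(c,b))\,e_{-1}\ \mbox{ on }G,\qquad v\mapsto-\gamma(v)\,\rho(e_{-1},b)\ \mbox{ on }C.$$
Each of them has rank one for suitable $b$, so (a) follows from Lemma \ref{rankone}. By (a), the group generated by the $e^y$, $y\in L_0$, is transitive on the lines in $C^*$. It acts compatibly on all $\gr^k$, and we may also replace $\gamma,e_k$ by $s\gamma,s^ke_k$. This gives (b) for all $\gamma$.\qed

\begin{lemma}\label{hyper}
Suppose that $V^{-1}\neq V$. Then $E=V/V^{-1}$ is 1-dimensional, the map $G\to\Hom(C,E)$ is bijective, $\sigma C=C$, and $\rho(V^{-1},W^{-1})=0$.
\end{lemma}

\proof Here $\gr^{-2}=CG\neq0$. As $G$ is irreducible, it embeds in $\Hom(C,\gr^{-2})$. So in Lemma \ref{ek}(b) we have $e_{-1}=\gamma\otimes e_{-2}$ with $e_{-2}\neq0$. By (\ref{sk}),
\begin{equation}\label{sk2}
\rho(a,b)c=-\rho(c,b)a\ \mbox{ in }\gr^{-2}\qquad(a,c\in G).
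\end{equation}
Fix $\gamma$, write $e=e_{-2}$, and choose $b$ with $v=\rho(e_{-1},b)\neq0$. Then (\ref{sk2}) with $a=e_{-1}$ gives $vG\subset\C e$. Applying Lemma \ref{ek}(b) to any $\gamma'$ with $\gamma'(v)\neq0$, we deduce that $\gamma'\otimes e\in G$. Hence $C^*\otimes e\subset G$. The set of all $u\in\gr^{-2}$ with $C^*\otimes u\subset G$ is a submodule contained in $vG$, so it is $\C e$. By irreducibility $G=C^*\otimes e$, and so $\gr^{-2}=\C e$.

The subspace $[C,C]\subset\fn$ kills the vectors $e_{-1}$, and these span $G$ as $\gamma$ varies. This means that $L_{-2}V^{-1}\subset V^{-2}$. By (\ref{sk}) and (\ref{Dfil}),
$$D(V^{-1},W)V^{-2}=D(V^{-2},W)V^{-1}\subset V^{-2}.$$
Since $L_{-1}=L_0+D(V^{-1},W)$, the subspace $V^{-2}$ is $L$-invariant. Hence $V^{-2}=V$, which proves the first two claims. Note also that $\dim G\geq2$: otherwise (\ref{sk2}) with $a=c$ would give $\rho(G,W)=0$.

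Let $U$ be any minimal non-zero submodule of $V/V^0$, and let $C'$ be a minimal non-zero submodule of $\rho(U,W)$. By Lemma \ref{G}, $U$ is the module $G$ constructed from $C'$. It is not all of the reducible module $V/V^0$, so by the above it is a hyperplane. As $\dim V/V^0\geq3$, it meets $G$ non-trivially, whence $U=G$ and $C'=\rho(G,W)=C$. Thus $G$ is the only non-zero proper submodule of $V/V^0$. Since $\sigma C$ is minimal too, and the module $G$ constructed from it is also minimal, $\sigma C=\rho(G,W)=C$.

The submodules of $W/W^0$ are the same subspaces as those of $V/V^0$. Hence its only non-zero semisimple quotient is $W/W^{-1}$. The module $\Hom(G,C)$ is semisimple, because $G$ and $C$ are irreducible. Therefore the map $W/W^0\to\Hom(G,C)$ defined by $\rho$ kills $W^{-1}$.\qed

\section{The infinite-dimensional case}\label{secinf}

We shall use the following two facts. The first is a consequence of the PBW theorem \cite{B}.

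\medskip\noindent
{\bf (R)} For a finite-dimensional $L_0$-module $E$ let $\cO(E)=\Hom_{U(L_0)}(U(L),E)$. The algebra $\cO=\cO(\C)$ is isomorphic to $\C[[x_1,\dots,x_n]]$. Each $y\in L$ acts on it by a vector field $X_y$, and $y\mapsto X_y(0)$ identifies $\ft$ with the tangent space at the origin. The space $\cO(E)$ is a free $\cO$-module with fibre $E$ at the origin, on which $y$ acts as $X_y$ plus a matrix. Tensor fields are obtained by taking for $E$ the corresponding tensors on $\ft$. For any $L$-module $M$, evaluation at the origin gives $\Hom_L(M,\cO(E))\cong\Hom_{L_0}(M,E)$.

\medskip\noindent
The second describes transitive Jacobi structures \cite{Ki}, \cite{Li}. Its proof consists of tensor identities and the Poincar\'e lemma, so it applies to formal power series.

\medskip\noindent
{\bf (J)} Let $P$ be a bivector field and $R$ a vector field such that $P(a,c)+aRc-cRa$ is a Lie bracket on $\cO$. If $P(0)$ is non-degenerate, then $R=P(f,\cdot)$ for some $f\in\cO$. If the image of $P(0)$ is a hyperplane not containing $R(0)$, then the 1-form $\eta$ which kills the image of $P$ and has $\eta(R)=2$ is a contact form, and it determines $P$ and $R$.

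\medskip
Let $\fm$ be the maximal ideal of $\cO$. Since $\sigma L_0=L_0$, the involution $\sigma$ induces an automorphism $\varphi$ of $\cO$ with $\varphi^2=1$ and $X_{\sigma y}=\varphi X_y\varphi$. If $E$ is the quotient of $V$ by a proper open submodule, then the map $V\to\cO(E)$ given by (R) is continuous. It is injective by simplicity, and has closed image by linear compactness.

\begin{lemma}\label{darboux}
Let $\eta$ be a volume, symplectic or contact form with $\varphi^*\eta=\pm\eta$. There are coordinates in which $\varphi$ is linear and $\eta$ is, respectively, $dx_1\wedge\dots\wedge dx_n$, $\sum dp_i\wedge dq_i$ or $dt+\sum(p_idq_i-q_idp_i)$.
\end{lemma}

\proof By Darboux's theorem (by integration, for a volume form) we may assume that $\eta$ is standard. Give $t$ weight 2 and the other coordinates weight 1. Then $\eta$ is homogeneous and $\varphi$ preserves the filtration by weight. The weight-preserving part $\ell$ of $\varphi$ is an involution multiplying $\eta$ by the same sign. It is linear: in the contact case it acts linearly on the $p_i,q_i$ and multiplies $d\eta$ by this sign, hence also $\sum(p_idq_i-q_idp_i)$, hence also $dt$.

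The automorphism $w=\ell\varphi$ preserves $\eta$, the operator $w-1$ raises weights, and $\ell w\ell=w^{-1}$. So $u=\exp(\frac12\log w)$ is an automorphism preserving $\eta$, and $\varphi=\ell u^2=u^{-1}\ell u$.\qed

Suppose first that $V^{-1}=V$. By Lemma \ref{G}, $C=\ft$, and the modules $E=V/V^0$ and $F=W/W^0$ are irreducible. The algebra $\fn=\ft$ is abelian, so (\ref{trans}) gives
\begin{equation}\label{prol}
0\neq\gr^k\subset S^{k+1}\ft^*\otimes E\qquad(k\geq-1).
\end{equation}

\begin{proposition}\label{line}
If $V^{-1}=V$ and $n=1$, then $T$ is $P^3(1;\varphi)$ or $SW^3(g)$.
\end{proposition}

\proof Identify $\ft$ with $\C$, and let $\sigma$ act on it by $\epsilon=\pm1$. Then $\rho$ is a non-degenerate pairing $(a,b)$ between $E$ and $F$. Both spaces are $T/V^0$, and $(b,a)=-\epsilon(a,b)$. Let $r=\dim E$. By irreducibility the inclusions (\ref{prol}) are equalities, and the same holds for $W$.

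Let $\partial\in L$ represent $1\in\ft$. For $b\in F$ choose $\hat b\in W^0$ such that $\partial\hat b$ represents $b$. By (\ref{sk}) and (\ref{eqv}), the element $D(a,\hat b)\in L_0$ acts on $F$ by $d\mapsto-(a,d)b$ and on $\ft$ by $-(a,b)$. Since $\rho$ is equivariant, it acts on $E$ by
\begin{equation}\label{mid}
c\mapsto(c,b)a-(a,b)c.
\end{equation}
Summing over dual bases, we get $h_1\in L_0$ which acts on $F$, $\ft$, $E$ by $-1$, $-r$, $1-r$. The element $h=(h_1+\sigma h_1)/2r$ is fixed by $\sigma$. It acts on $\ft$ by $-1$ and on $E$ by $-1/2$, hence on $\gr^{j-1}$ by $j-1/2$. Thus $T=\prod_{j\geq0}T_j$, where $T_j$ is the eigenspace of $h$ with eigenvalue $j-1/2$, and $[T_i,T_j,T_k]\subset T_{i+j+k-1}$.

We may now choose $\partial$ in $D(T_0,T_0)$, with $\sigma\partial=\epsilon\partial$. It kills $T_0$ and maps $T_{j+1}$ bijectively onto $T_j$. So $T=\C[[x]]\otimes E$ and $\partial=d/dx$. Put $(\varphi b)(x)=b(\epsilon x)$ and $\la a,b,c\ra=[a,\varphi b,c]$. Then $d/dx$ is a derivation of this bracket. Hence the bracket is determined by its value at $x=0$, that is, by its restrictions to $T_i\times T_j\times T_k$ with $i+j+k=1$. For $a,b,c\in T_0$ we have $\la a,b,xc\ra=(a,b)c$ and $\la xa,b,c\ra=-(c,b)a$, while $\la a,xb,c\ra$ is given by (\ref{mid}). Therefore, extending the pairing $\C[[x]]$-bilinearly,
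$$\la a,b,c\ra=(a,b)c'-(c,b)a'+(c,b')a-(a,b')c .$$

Suppose that $r\geq3$. Take constant vectors $a_1,a_2,a_3,b_1,b_2$ with $(a_i,b_j)=\delta_{ij}$, and consider the Lie bracket $\{\cdot,\cdot\}=\la\cdot,b_1+x^2b_2,\cdot\ra$. We find $\{a_1,a_2\}=2xa_1$, $\{a_1,a_3\}=0$ and $\{a_2,a_3\}=-2xa_3$. Then $\{a_1,\{a_2,a_3\}\}=-2a_3$, whereas the other two terms of the Jacobi identity vanish. So $r\leq2$.

If $r=1$, then $\epsilon=-1$ and $\la a,b,c\ra$ is proportional to $b(ac'-a'c)$, which gives $P^3(1;\varphi)$. If $r=2$, write $(a,b)=\omega(a,gb)$ and rescale so that $\det g=1$. By (\ref{plucker}),
$$\la a,b,c\ra=\omega(a,gb)c'+\omega(gb,c)a'+\omega(c,a)gb'.$$
For $\epsilon=1$ the pairing is skew-symmetric, so $g$ is a scalar. For $\epsilon=-1$ it is symmetric, so $\mathrm{tr}\,g=0$. In both cases $g^2=\epsilon$, and $T\cong SW^3(g)$.\qed

\begin{proposition}\label{three}
If $V^{-1}=V$ and $n\geq2$, then $T$ is $W^3(\varphi)$.
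\end{proposition}

\proof The image $\fh$ of $L_0$ in $gl(E)\oplus gl(F)$ is reductive, and it acts on the quotient $\ft$ of $E\otimes F$. By Lemma \ref{ek}(a), exactly one simple ideal $\fs$ acts non-trivially on $\ft$, as $sl(\ft)$ or $sp(\ft)$. On $\fs$ the involution $\sigma$ is conjugation by an operator on $\ft$, hence inner. So $E\cong F$ as $\fs$-modules, and they are non-trivial. By Lemma \ref{ek}(a) again, $\fs=[\fh,\fh]$ and $E$ is $\ft$ or $\ft^*$ as an $\fs$-module.

Every scalar $\zeta$ in the group $SL(\ft)$ or $Sp(\ft)$ therefore satisfies $\zeta^2=\zeta$ if $E=\ft$, and $\zeta^{-2}=\zeta$ if $E=\ft^*$. This leaves only $n=3$, $\fs=sl_3$ and $E=F=\ft^*$, with $\rho$ a multiple of the cross product.

The $\fs$-module $\gr^0\subset\ft^*\otimes\ft^*$ contains the decomposable tensor $e_0$, hence it contains $S^2\ft^*$. Suppose it were all of $\ft^*\otimes\ft^*$. Take $\bar a=\gamma\otimes e$ with $\gamma,e$ independent, and $b=\gamma$, in (\ref{key}). We get an element of $\fh$ which acts by zero on $E$, so is central, and which has rank one on $\ft$. This is impossible. So $\gr^0=S^2\ft^*$. Then (\ref{prol}) gives $\gr^k\subset S^{k+2}\ft^*$, and equality holds by irreducibility.

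The $\fs$-modules $S^i\ft^*\otimes S^j\ft^*$ with $i,j\geq1$ have no invariants. Hence no finite-dimensional continuous quotient of $V\otimes W$ has a 1-dimensional composition factor. A non-zero character of $\fh$ would give one, namely in the quotient of $L$ by the kernel of this character in $L_0$, which is open. Thus $\fh=\fs$.

By (R), $L$ preserves a volume form, unique up to a constant. We choose coordinates for it by Lemma \ref{darboux}. Further, $V$ embeds in $\cO(\ft^*)$, the space of 1-forms. Its composite with the de Rham differential is zero by (R), because $\Lambda^2\ft^*$ does not occur among the $\gr^k$. So $V\subset d\cO\cong\cO/\C$, and comparing the associated graded spaces we get $T=V=\cO/\C$.

Now $y\in L$ acts on $V$ as $X_y$ and on $W$ as $\varphi X_y\varphi$. The vector fields $X_{D(a,b)}$ and $\mathrm{Jac}(a,\varphi b,\cdot)$ thus define two $L$-maps $V\otimes W\to\cO(\ft)$. They are proportional at the origin, hence everywhere by (R). So we may assume that $[a,b,c]=\mathrm{Jac}(a,\varphi b,c)$. Finally, $\sigma D(a,b)=-D(b,a)$ gives $\det\varphi=1$.\qed

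\begin{proposition}\label{functions}
If $V^{-1}\neq V$, then $T$ is $P^3(n;\varphi)$ or $S^3(\varphi)$.
\end{proposition}

\proof By Lemma \ref{hyper}, $E=V/V^{-1}$ and $F=W/W^{-1}$ are 1-dimensional. Use any element of $T\setminus V^{-1}$ as a basis of $\cO(E)$. Then $1\in V\subset\cO$ and $V^{-1}=V\cap\fm$. Identify $W$ with $\varphi(V)$ by $b\mapsto\varphi b$, so that $y\in L$ acts on both $V$ and $W$ as $X_y$ plus a function. For $a,c\in V$ and $b\in W$ put
$$\la a,b,c\ra=[a,\varphi b,c],\qquad X(a,b)=X_{D(a,\varphi b)}.$$
The stabilizer of $V\cap\fm$ is $L_0$, so $V$ contains a system of coordinates, and so does $W$. Hence an operator of order at most one in each argument is determined by its restriction to these subspaces.

{\it The form of the bracket.} The expression $\la a,b,c\ra$ has order at most one in $c$, and by skew-symmetry also in $a$. Hence $\la a,b,c\ra=P_b(a,c)+aR_bc-cR_ba$ for a bivector field $P_b$ and a vector field $R_b$, and $X(a,b)=P_b(a,\cdot)+aR_b$. The same argument applies with $V$ and $W$ interchanged. So $X(a,b)$ has order at most one in each argument:
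$$X(a,b)=\Theta(da,db)+bP(a,\cdot)+aQ(b,\cdot)+abR,$$
where $\Theta$ is a tensor field, $P,Q$ are bivector fields and $R$ is a vector field.

By (\ref{eqv}), the symbol $\Theta$ is an $L$-invariant tensor field with values in $\cO(E^*\otimes F^*)$. It vanishes at the origin, since $\rho(V^{-1},W^{-1})=0$. So $\Theta=0$ by (R). Then $P$ and $Q$ are invariant in the same sense. By Lemmas \ref{G} and \ref{hyper}, both $P(0)$ and $Q(0)$ have image $C$. They define two isomorphisms of irreducible modules $C^*\otimes E\otimes F\to C$. By Schur's lemma and (R), $Q=\mu P$ for a constant $\mu$. Thus
\begin{equation}\label{final}
\la a,b,c\ra=bP(a,c)+\mu\big(aP(b,c)+cP(a,b)\big)+b(aRc-cRa).
\end{equation}
The relation $\sigma D(a,b)=-D(b,a)$ reads $\varphi X(a,b)\varphi=-X(\varphi b,\varphi a)$. It gives
\begin{equation}\label{signs}
\varphi_*P=-\mu P,\qquad\varphi_*R=-R,\qquad\mbox{and so }\mu=\pm1 .
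\end{equation}
The bracket $\la a,1,c\ra=P(a,c)+aRc-cRa$ satisfies the Jacobi identity on $V$. Its Jacobiator has order at most one in each argument, so the identity holds on $\cO$. Moreover $\ft=\rho(V,W)=C+\C R(0)$. Hence one of the two cases of (J) occurs.

{\it The case $C=\ft$.} Here $V^k=V\cap\fm^{k+2}$, and the vector $e_k$ of Lemma \ref{ek}(b) is a non-zero multiple of $\gamma^{k+2}$. These powers span $S^{k+2}\ft^*$, so $V=\cO$. By (J), $R=P(f,\cdot)$ with $f\in\fm$, and (\ref{signs}) gives $\varphi f=\mu f$. For $u=\exp(-f/2)$ we get $X(u,\varphi u)=0$. Taking $u$ instead of $1$ as the basis element, we may therefore assume that $R=0$. Then $P$ is a non-degenerate Poisson structure, and Lemma \ref{darboux} makes $P$ standard and $\varphi$ linear.

If $\mu=1$, then (\ref{final}) and (\ref{signs}) say that $T\cong P^3(n;\varphi)$. If $\mu=-1$, then $X(p_1,q_1)=p_1\partial_{p_1}+q_1\partial_{q_1}$. This field must preserve $P$ up to a factor, which forces $n=2$. Then (\ref{final}) is minus the bracket of $S^3$, and $\det\varphi=1$ by (\ref{signs}). So $T\cong S^3(\varphi)$.

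{\it The case $C\neq\ft$.} By (\ref{signs}), $\varphi$ reverses the sign of the contact form $\eta$ of (J). Hence it reverses the sign of $P$, and $\mu=1$. In the coordinates of Lemma \ref{darboux}, $T$ is a closed subalgebra of $P^3(n;\varphi)$. It remains to show that $T=\cO$.

Give $t$ weight 2 and the $p_i,q_i$ weight 1, and let $\bar T$ be the span of the lowest weight parts of the elements of $T$. The bracket is homogeneous, so $\bar T$ is a subalgebra. The elements of $L_{-1}$ lower weights by at most one, and their parts of weight $-1$ are all the linear combinations of
$$Y_{p_i}=\partial_{q_i}+p_i\partial_t,\qquad Y_{q_i}=-\partial_{p_i}+q_i\partial_t .$$
Hence these fields preserve $\bar T$, and $\gr^k$ is the component of $\bar T$ of weight $k+2$. The vector $e_k$ is killed by $[Y_{p_1},Y_{q_1}]=2\partial_t$, so it is a multiple of $\gamma^{k+2}$, with $\gamma$ viewed as a linear form in the $p_i,q_i$. Thus $\C[p,q]\subset\bar T$. Since $T$ contains a system of coordinates, $t\in\bar T$ as well. By (\ref{Pbr}),
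$$[t,t,c]=-2t(\cE+t\partial_t-1)c.$$
It follows by induction on the power of $t$ that $\bar T$ contains every monomial of degree at least 2 in the $p_i,q_i$. Applying the fields $Y_{p_i},Y_{q_i}$, we obtain the monomials of degree 1 in these variables, and then those of degree 0. So $\bar T=\C[p,q,t]$, and $T=\cO$ because $T$ is closed.\qed

\end{document}
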